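\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\L{{\mathcal L}}
\def\H{{\mathcal H}}
\def\E{{\mathcal E}}
\def\Rbol{{\stackrel{\circ}{R}}{}}
\def\tr{\operatorname{tr}}
\def\curl{\operatorname{curl}}
\def\Div{\operatorname{Div}}

\begin{document}
\noindent
{\Large \bf Torsion and the sign of gravitational energy}
\vskip 0.8cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract~} New general relativity is a three-parameter family of torsion theories containing the teleparallel equivalent of general relativity. Among its members with gravitons and a Newtonian limit, the teleparallel equivalent is shown to be the only one with a positive energy theorem. Each of the others has smooth, asymptotically flat vacuum solutions of any negative energy. This includes the one-parameter Hayashi--Shirafuji theory and the so-called Type~3 theory, whose linearized energy can be positive. In those two theories the Schwarzschild metric of negative mass can even be given a regular, source-free interior.

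\section{Introduction}

Gravitational binding energy is negative, and yet an isolated system in general relativity never has negative total energy \cite{sy,witten}. This fact is what entitles Minkowski space to be called the ground state. It depends on the full nonlinear equations, and it need not survive a modification of the theory that is harmless in the weak-field limit.

Aldrovandi and Pereira \cite{ap} compared several theories with torsion, and argued that the teleparallel equivalent of general relativity (TEGR) is the most consistent of them. One of its competitors was new general relativity \cite{hs,moller}, in which the three invariants quadratic in torsion have free coefficients. Their arguments rested on matter couplings and on experiment. Neither says much about the vacuum theory, and a one-parameter subfamily shares the Schwarzschild metric and the post-Newtonian parameters of general relativity \cite{hs,asu}.

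Later work has narrowed the family. Bahamonde, Blixt, Dialektopoulos and Hell \cite{bbdh} showed that the linearized Hamiltonian of the generic theory is unbounded from below. They also found that three special cases besides TEGR, called Types 2, 3 and 8, are stable at the linear level for suitable couplings. The known objections to these cases concern predictability \cite{kop,ccn}, the loss of gauge symmetry at cubic order \cite{bd}, and cosmology \cite{mm}; see also \cite{tbb}. To our knowledge, the sign of their exact energy has not been determined.

Can any theory in the family other than TEGR have positive energy? This kind of test was applied to Poincar\'e gauge theory with generic parameters by Chern, Nester and Yo \cite{cny}. We show here that the answer is no, for every choice of couplings that allows gravitons and massive sources. Since the constraint structure of the special cases is delicate, we construct solutions of all the field equations, and not only of the initial constraints.

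Section 2 fixes the notions used and states the results. Section 3 recalls why energy is positive in TEGR. Section 4 treats the generic theory, where the linear negative energy of \cite{bbdh} is promoted to exact solutions. Sections 5 and 6 treat the two linearly stable families, which are the main part of the work. Section 7 discusses the scope of the results.

\section{Basic concepts}

\subsection{Tetrads and Lagrangians}

We use signature $(-+++)$ and units $G=c=1$. The field is a tetrad $h^a=h^a{}_\mu dx^\mu$, with determinant $h$ and torsion $T^a{}_{\mu\nu}=\partial_\mu h^a{}_\nu-\partial_\nu h^a{}_\mu$. With the tensor, vector and axial parts $t$, $v$, $a$ of torsion defined as in \cite{ap}, the Lagrangian is
\be
\L=-\frac{h}{16\pi}\left(b_1t^2+b_2v^2+b_3a^2\right).
\ee
Gravitons of positive energy require $b_1>0$, and we normalize $b_1=2/3$. Put
\be
\alpha=-b_2-\tfrac23,\qquad \beta=\tfrac23-\tfrac49 b_3,\qquad \gamma=1+\tfrac32\alpha=-\tfrac32 b_2 .
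\ee
In terms of $v_b=T^a{}_{ab}$ and the three-form $H=h_a\wedge dh^a$, with $|H|^2=\frac16H_{abc}H^{abc}=-9a^2$,
\be
\frac{16\pi\L}{h}=-\tfrac12T_{abc}T^{abc}+(1+\alpha)v^2+\left(\tfrac12-\tfrac\beta4\right)|H|^2
\;\doteq\;\Rbol+\alpha v^2-\tfrac\beta4|H|^2 .
\label{lag}
\ee
Here $\doteq$ means equality up to a divergence, and $\Rbol$ is the Levi--Civita scalar curvature.

TEGR is the point $\alpha=\beta=0$. If $\gamma=0$ the linearized equations are traceless, so that massive sources are excluded and there is no Newtonian limit. The remaining theories fall into three classes:
\begin{itemize}
\item the {\em generic} theory, $\alpha\beta\gamma\neq0$ (Type 1);
\item the {\em axial} theory, $\alpha=0$, $\beta\neq0$ (Type 2, the one-parameter theory), linearly stable for $\beta>0$;
\item the {\em vector} theory, $\beta=0$, $\alpha\gamma\neq0$ (Type 3), linearly stable for $\alpha\gamma>0$.
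\end{itemize}
Type 8 is the point $\beta=\gamma=0$.

\subsection{Isolated vacua and their energy}

By an {\em isolated vacuum} we mean a smooth solution of the vacuum equations in a neighbourhood of a spacelike hypersurface $\Sigma\simeq\mathbb R^3$, with coordinates $x^i$ on $\Sigma$ in which
\be
h^a{}_i-\delta^a_i=O(r^{-1}),\qquad T^a{}_{bc}=O(r^{-2}),\qquad r=|x| .
\label{fall}
\ee
Each derivative along $\Sigma$ is required to improve the decay by one power of $r$.

Let $\pi_a{}^{\mu\nu}=\partial\L/\partial(\partial_\mu h^a{}_\nu)$, which is antisymmetric, and $\pi_a{}^i=\pi_a{}^{0i}$. The field equations are
\be
\E_a{}^\nu\equiv\partial_\mu\pi_a{}^{\mu\nu}-\partial\L/\partial h^a{}_\nu=0 .
\label{fe}
\ee
Choose coordinates with $\Sigma=\{t=0\}$ and $h^a{}_0=\delta^a_0$. Since $\L$ is homogeneous of degree one in $(h^a{}_0,T^a{}_{0i})$, the equation $\E_0{}^0=0$ reads
\be
\partial_i\pi_0{}^i=\H\equiv\pi_a{}^i\,\partial_th^a{}_i-\L .
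\label{gauss}
\ee
The total energy is the charge of time translations,
\be
E=\int_\Sigma\H\,d^3x=\oint_\infty\pi_0{}^i\,dS_i .
\ee

Write the frame components of torsion as $T^0{}_{0j}=f_j$, $T^j{}_{0k}=e_{jk}$, $T^0{}_{jk}=\epsilon_{jkl}d_l$ and $T^j{}_{kl}=\epsilon_{kli}s_{ji}$. For a matrix $s$ put $\hat s_l=\epsilon_{lji}s_{ji}$. Then $v_l=f_l-\hat s_l$, and (\ref{lag}) becomes
\begin{align}
\frac{16\pi\L}{h}={}&|e|^2-|f|^2+|d|^2-|s|^2+(1+\alpha)\left[|f-\hat s|^2-(\tr e)^2\right]\nonumber\\
&+\left(\tfrac12-\tfrac\beta4\right)\left[(\tr s)^2-|d+\hat e|^2\right].
\label{split}
\end{align}
Hence $8\pi\,\pi_0{}^i=\alpha v_i-\hat s_i+O(r^{-3})$. To the same order $-\hat s_i=\partial_jh^j{}_i-\partial_ih^j{}_j$, whose flux is $8\pi$ times the ADM mass $M$ of $\Sigma$. Whenever $M$ exists, therefore,
\be
E=M+\frac{\alpha}{8\pi}\oint_\infty v_i\,dS^i .
\label{EM}
\ee
We can now state the results.

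\medskip\noindent
{\bf Theorem 1.} {\em Let $\gamma\neq0$. If $\alpha=\beta=0$, every isolated vacuum has $E=M\geq0$. For all other $(\alpha,\beta)$, and every $E_0<0$, there is an isolated vacuum with $E=M=E_0$.}

\medskip\noindent
{\bf Theorem 2.} {\em Let exactly one of $\alpha,\beta$ vanish, with $\gamma=0$ allowed. For every $M<0$ there is a smooth vacuum solution on $(-t_0,t_0)\times\mathbb R^3$, with spacelike slices, whose metric outside a spatially compact set is the Schwarzschild metric of mass $M$. For $\alpha=0$ the exterior tetrad is static and satisfies (\ref{fall}).}

\medskip
A constant rescaling $h^a\to\lambda h^a$ takes solutions to solutions and multiplies $E$ and $M$ by $\lambda$. In each case it is therefore enough to obtain one negative value.

\subsection{Spherical symmetry}

Let $\hat x$ be the unit vector on the sphere. The general $SO(3)$-symmetric tetrad is
\be
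h^0=\theta^0,\qquad h^i=\hat x^i\theta^1+R\left[\cos\chi\,d\hat x^i+\sin\chi\,(\hat x\times d\hat x)^i\right].
\label{tet}
\ee
Here $\theta^0,\theta^1$ is a coframe on the two-dimensional space of orbits, $R$ is the area radius, and $\chi$ will be called the {\em twist}. Let $u,n$ be the dual frame, and define
\be
[u,n]=\ell u-kn,\qquad U=u(R),\qquad P=n(R).
\ee
The four-dimensional divergences of the tetrad vectors are $\Div h_0=V_u$ and $\Div h_i=\hat x^iV_n$, and $\Div h_a=-v_a$. Also $H=2R^2(w_u\theta^0+w_n\theta^1)\wedge d\Omega$, with $d\Omega$ the area form of the unit sphere. The coefficients are
\be
\begin{aligned}
V_u&=k+2U/R, & V_n&=\ell+2(P-\cos\chi)/R,\\
w_u&=u(\chi), & w_n&=n(\chi)+2\sin\chi/R .
\end{aligned}
\ee
The last expression in (\ref{lag}) is thus $\Rbol+\alpha(V_n^2-V_u^2)+\beta(w_u^2-w_n^2)$.

The symmetry group is compact, so it suffices to vary within (\ref{tet}) \cite{palais}. Under $\delta u=A_1u+A_2n$, $\delta n=A_3u+A_4n$, the volume form changes by the relative amount $-A$, where $A=A_1+A_4$. Moreover $\delta V_u=\Div\delta u-u(A)$ and $\delta V_n=\Div\delta n-n(A)$. These four variations and that of $\chi$ give
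\begin{align}
&G_{uu}=\alpha[n(V_n)+Q]+\tfrac\beta2(w_u^2+w_n^2),\label{e1}\\
&G_{nn}=\alpha[u(V_u)-Q]+\tfrac\beta2(w_u^2+w_n^2)-2\beta w_n\sin\chi/R,\label{e2}\\
&G_{un}=\alpha\,n(V_u)+\beta w_u\,n(\chi)=\alpha\,u(V_n)+\beta w_uw_n,\label{e3}\\
&\beta\left[u(w_u)+V_uw_u-n(w_n)-V_nw_n\right]=2\alpha V_n\sin\chi/R,\label{e4}
\end{align}
where $Q=\frac12(V_n^2-V_u^2)+2V_n\cos\chi/R$. The Einstein tensor has components
\be
\begin{aligned}
G_{uu}&=-\tfrac2R\,[n(P)-kU]+(1-P^2+U^2)/R^2,\\
G_{nn}&=-\tfrac2R\,[u(U)-\ell P]-(1-P^2+U^2)/R^2,\\
G_{un}&=-\tfrac2R\,[n(U)-kP]=-\tfrac2R\,[u(P)-\ell U].
\end{aligned}
\label{G}
\ee
By diffeomorphism invariance, the equation obtained by varying $R$ follows from (\ref{e1})--(\ref{e4}) wherever $dR\neq0$. This will always be the case below. For $\alpha=0$, the spherical field equations were obtained in coordinate form by Asuk\"ula et al.\ \cite{asu}.

\section{Teleparallel gravity}

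For $\alpha=\beta=0$ the metric is Ricci flat. The Levi--Civita spin connection is linear in $T^a{}_{bc}$, so (\ref{fall}) implies that $\Sigma$ has metric $\delta_{ij}+O(r^{-1})$ and second fundamental form $O(r^{-2})$. It is thus a complete, asymptotically flat vacuum initial data set. For such data the positive energy theorem \cite{sy,witten} gives $M\geq0$, and $E=M$ by (\ref{EM}). This proves the first part of Theorem 1.

\section{Generic new general relativity}

Let $\alpha\beta\gamma\neq0$. We use analytic data, so that no hyperbolicity is needed. For $0<\varrho\leq1/10$ let $X^p_\varrho$ be the Banach space of functions holomorphic on the star-shaped domain
\[
\{z\in\mathbb C^3:\ |{\rm Im}\,z|<\varrho\,(1+|{\rm Re}\,z|)\}
\]
and real on $\mathbb R^3$, with norm $\sup(1+|z|)^p|\cdot|$. By Cauchy's estimate, $\partial_i$ maps $X^p_\varrho$ to $X^{p+1}_{\varrho'}$ with norm at most ${\rm const}/(\varrho-\varrho')$.

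Put $\langle x\rangle=(1+x\cdot x)^{1/2}$, and let $\xi=(x^2,-x^1,0)\langle x\rangle^{-4}$, a divergence-free vector field. At $t=0$ take $h^0=dt$, $e_{jk}=0$ and
\be
h^j=\left(1+\frac{M}{\langle x\rangle}\right)dx^j+
\begin{cases}0,&\alpha<0,\\ \varepsilon\,\partial_j\xi_i\,dx^i,&\alpha>0.\end{cases}
\ee
The ADM mass is $M$, and $f_j$ remains to be chosen. These data are invariant under time reflection, so the three constraints $\E_j{}^0=0$ hold identically. The fourth is (\ref{gauss}), where by (\ref{split})
\begin{align}
8\pi\,\pi_0{}^i&=h\,h_j{}^i\,[\alpha f_j-(1+\alpha)\hat s_j],\\
16\pi\H&=h\left[\alpha|f|^2+|s|^2-(1+\alpha)|\hat s|^2-\left(\tfrac12-\tfrac\beta4\right)(\tr s)^2\right].
\end{align}
Since $\alpha\neq0$, we may use $\pi_0$ as the unknown in place of $f$.

The operator $({\cal K}F)^i(z)=z^i\int_0^1\lambda^2F(\lambda z)\,d\lambda$ is a right inverse of the divergence, bounded from $X^4_\varrho$ to $X^2_\varrho$. Consider the equations
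\be
\pi_0=\varepsilon\,\Pi+{\cal K}\H,\qquad M=\int\H\,d^3x ,
\label{fix}
\ee
where $8\pi\Pi=\alpha\xi$ for $\alpha<0$, and $8\pi\Pi=-(1+\alpha)\curl\curl\xi$ for $\alpha>0$. The density $\H\in X^4_\varrho$ is analytic in $(\pi_0,M,\varepsilon)\in (X^2_\varrho)^3\times\mathbb R^2$, and vanishes to second order at the origin. The implicit function theorem therefore solves (\ref{fix}) for small $\varepsilon$, with $\pi_0=\varepsilon\Pi+O(\varepsilon^2)$ and $M=O(\varepsilon^2)$. As $\Pi$ is divergence free, (\ref{gauss}) holds, and $E=M$.

To first order, $f=\varepsilon\xi$ and $s=0$ when $\alpha<0$. When $\alpha>0$ we have instead $f=0$ and $s_{ji}=\varepsilon\,\partial_j(\curl\xi)_i$, so that $\tr s=0$ and $\int|s|^2=\int|\hat s|^2$. Consequently
\be
16\pi E=-|\alpha|\,\varepsilon^2
\begin{cases}\int|\xi|^2\,d^3x,&\alpha<0\\ \int|\curl\curl\xi|^2\,d^3x,&\alpha>0\end{cases}
\quad+\;O(\varepsilon^3),
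\ee
which is negative for small $\varepsilon\neq0$.

It remains to evolve the data. The part of (\ref{split}) quadratic in the velocities $f,e$ is
\be
|e_{\rm s}|^2-\tfrac23\gamma(\tr e)^2+\tfrac14\beta|\hat e|^2+\alpha|f|^2 ,
\ee
with $e_{\rm s}$ the symmetric traceless part of $e$. It is nondegenerate. Near the trivial tetrad, $T^a{}_{0i}$ is therefore a linear function of $(\pi_a{}^i,T^a{}_{ik})$ with coefficients analytic in $h^a{}_i$. In the gauge $h^a{}_0=\delta^a_0$ the equations $\E_a{}^i=0$ become
\be
\partial_th^a{}_i=T^a{}_{0i},\quad
\partial_tT^a{}_{ik}=\partial_iT^a{}_{0k}-\partial_kT^a{}_{0i},\quad
\partial_t\pi_a{}^i=-\partial_k\pi_a{}^{ki}+\frac{\partial\L}{\partial h^a{}_i}.
\ee
Take the components of $(h^a{}_i-\delta^a_i,\,T^a{}_{ik},\,\pi_a{}^i)$ in $X^1_\varrho$, $X^2_\varrho$, $X^2_\varrho$ respectively. The right-hand side vanishes at the origin, and maps a small ball of the space with index $\varrho$ to the space with index $\varrho'<\varrho$, with Lipschitz constant ${\rm const}/(\varrho-\varrho')$. These are the hypotheses of the Nirenberg--Nishida form of the Cauchy--Kovalevskaya theorem \cite{nishida}. It gives a solution for $|t|<t_0$ in a space with smaller $\varrho$, and this solution obeys (\ref{fall}) on every slice.

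The relation between $T^a{}_{ik}$ and $h^a{}_i$ is preserved in time. So are the constraints, because the Noether identity $h^a{}_\mu\partial_\nu\E_a{}^\nu=T^a{}_{\mu\nu}\E_a{}^\nu$ is now a linear homogeneous ordinary differential equation in $t$ for $\E_a{}^0$. This proves Theorem 1 for the generic theory.

\section{The axial theory}

Let $\alpha=0$ and $\beta\neq0$. For $\beta>0$ there is no linear mode of negative energy to start from. We shall instead join a static twisted core to a Schwarzschild exterior through a shell in which the tetrad is boosted.

\subsection{Reduced equations}

Write the metric as $-e^{2\delta}\Gamma^2dt^2+\Gamma^{-2}dR^2+R^2d\Omega^2$, with $\Gamma^2=1-2m/R$. Let $E_0=e^{-\delta}\Gamma^{-1}\partial_t$ and $E_1=\Gamma\partial_R$, and put
\be
u=\cosh\psi\,E_0+\sinh\psi\,E_1,\qquad n=\sinh\psi\,E_0+\cosh\psi\,E_1 .
\ee
Thus $U=\Gamma\sinh\psi$ and $P=\Gamma\cosh\psi$. We look for solutions with $w_u=0$. Write $w=w_n$ and
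\be
\sigma=w-2\sin\chi/R,\qquad \rho=\tfrac12\beta w^2,\qquad p=\beta w\sigma-\rho .
\ee
Equations (\ref{e1})--(\ref{e3}) say that $G_{uu}=\rho$, $G_{nn}=p$ and $G_{un}=0$. Together with the definitions of $w_u$ and $w_n$, they are equivalent to
\begin{gather}
d\chi=\Theta_\chi\equiv\sigma\theta^1,\qquad dm=\Theta_m\equiv\tfrac12R^2(\rho P\theta^1-pU\theta^0),\label{pf}\\
\partial_R\delta=\beta Rw\sigma\cosh2\psi/(2\Gamma^2).\label{del}
\end{gather}
If (\ref{del}) is used and $dm$ is replaced by $\Theta_m$, the coefficients $k$ and $\ell$ become
\be
\tilde k=n(\psi)+\frac{U}{\Gamma^2}\left(\frac m{R^2}-\frac{R\rho}2\right),\qquad
\tilde\ell=u(\psi)+\frac{P}{\Gamma^2}\left(\frac m{R^2}+\frac{Rp}2\right).
\ee
The integrability condition for $\chi$, and equation (\ref{e4}), then read
\begin{align}
I_1&\equiv u(w)+\sigma\tilde k+2U\sin\chi/R^2=0,\label{I1}\\
I_2&\equiv n(w)+w\,[\tilde\ell+2(P-\cos\chi)/R]=0 .\label{I2}
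\end{align}
By the {\em reduced system} for $(\chi,m,\delta,w,\psi)$ we mean the $t$-components of (\ref{pf}), together with (\ref{del}), (\ref{I1}) and (\ref{I2}).

The $R$-components of (\ref{pf}) are constraints, and they propagate. To see this, let $\Delta=(d\chi-\Theta_\chi,\,dm-\Theta_m)$, and work modulo terms linear in $\Delta$. Then $n(U)=kP$ and $u(P)=\ell U$, and
\begin{align}
d\Theta_\chi(u,n)&=u(\sigma)+k\sigma=I_1,\\
d\Theta_m(u,n)&=\tfrac12R^2\left\{P[u(\rho)+(\rho+p)k]+U[n(p)+(\rho+p)\ell]+\tfrac2R\,UP(\rho+p)\right\}\nonumber\\
&=\tfrac12\beta R^2\,(PwI_1+U\sigma I_2).
\end{align}
For a solution of the reduced system, $\Delta=\Delta_R\,dR$ thus obeys a linear homogeneous ordinary differential equation in $t$. It vanishes if its pull-back to a curve $t=t(R)$ does.

We take for $\Sigma$ a curve with tangent $E_1+\vartheta(R)E_0$. Here $0\leq\vartheta\leq\frac12$, with $\vartheta=\frac12$ on $[\frac12,9]$, and $\vartheta=0$ near $R=0$ and for $R\geq10$. The tangent equals $\lambda n+\nu u$, where
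\be
\lambda=\cosh\psi-\vartheta\sinh\psi,\qquad \nu=\vartheta\cosh\psi-\sinh\psi,\qquad |\nu|<\lambda .
\ee
The pull-back of (\ref{pf}) is the pair of ordinary differential equations
\be
\Gamma\chi'=\lambda\sigma,\qquad m'=\tfrac14\beta R^2\left(w^2-2w\sigma\,\nu\sinh\psi\right).
\label{con}
\ee
The functions $w$, $\psi$ and $\delta$ are free on $\Sigma$. The second term in $m'$ has no definite sign, and it will be the source of negative mass.

The principal part of (\ref{I1})--(\ref{I2}) is $u(w)+\sigma n(\psi)$ and $n(w)+w\,u(\psi)$. These equations are hyperbolic where $w\sigma>0$ and elliptic where $w\sigma<0$. The remaining equations transport along $\partial_t$ and $\partial_R$. Hence, where $\vartheta\neq0$, the curve $\Sigma$ is non-characteristic for the reduced system if
\be
D\equiv w\lambda^2-\sigma\nu^2\neq0 .
\ee

\subsection{Core and exterior}

For static fields with $\psi=0$, equation (\ref{I1}) is trivial. Put $z=R^2$, $\chi=Ry_1$ and $m=R^3y_2$. The other equations become
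\be
2z\frac{dy_1}{dz}=w-3y_1+O(z),\quad 2z\frac{dy_2}{dz}=\frac\beta4w^2-3y_2,\quad z\frac{dw}{dz}=O(z),\quad z\frac{d\delta}{dz}=O(z),
\ee
with analytic right-hand sides. These vanish at $z=0$, $(y_1,y_2,w,\delta)=(1,3\beta/4,3,0)$, where the eigenvalues of the system are $-\frac32,-\frac32,0,0$. None is a positive integer, so the Briot--Bouquet theorem \cite{gt} gives a solution analytic in $z$ with these initial values. Its tetrad is smooth at the centre, since
\be
h^i=\cos\chi\,dx^i+\frac{\Gamma^{-1}-\cos\chi}{R^2}\,x^i\,x\cdot dx+\frac{\sin\chi}{R}(x\times dx)^i,\qquad x=R\hat x .
\ee
Rescaling it, we obtain for small $\varepsilon>0$ a {\em core} defined on $R\leq2$, with
\be
\chi_\varepsilon=\varepsilon R+O(\varepsilon^3),\qquad w_\varepsilon=3\varepsilon+O(\varepsilon^3),\qquad m_\varepsilon=\tfrac34\beta\varepsilon^2R^3+O(\varepsilon^4).
\ee

The {\em exterior} is the static solution $w=\psi=\delta=0$, $m=M$, $\Gamma\chi'=-2\sin\chi/R$, also found in \cite{asu}. Its metric is Schwarzschild's. For $0<\chi<\pi$ the twist is $R^{-2}$ times an analytic function of $1/R$ at infinity, so that (\ref{fall}) holds.

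\subsection{Data on the shell}

Choose a smooth function $\varphi>0$ on $R>0$ as follows. It equals $R$ on $(0,3]$, and $(R^2\varphi)'>0$ on $(0,5)$. For $R>5$ we require $(R^2\varphi)'=-R^2q_0^2$. Here $q_0$ is smooth, positive on $(5,7)$, zero for $R\geq7$, and so small that $3q_0^2<2\varphi/R$.

Since $\varphi'(5)<0$, there is a closed interval $I\subset(3,5)$ on which $\varphi'<0$. Let $\kappa\geq0$ be a nonzero smooth function supported in $I$, and for $\Lambda\geq0$ set
\be
\psi=-\Lambda\kappa,\qquad \sigma_1=\varphi'/\lambda,\qquad \omega=\sigma_1+2\varphi/R,
\ee
\be
J=\int_0^\infty R^2\left(\omega^2-2\omega\sigma_1\nu\sinh\psi\right)dR .
\ee
For $\Lambda=0$ we have $J>0$. On $I$, for any $\Lambda$, we have $\lambda\geq1$ and $\nu/\lambda\geq\frac12$. Consequently
\be
0<\varphi'+2\varphi/R\leq\omega\leq2\varphi/R,\qquad
-2\omega\sigma_1\nu\sinh\psi\leq-\omega\,|\varphi'|\sinh(\Lambda\kappa)
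\ee
there, and $J\to-\infty$ as $\Lambda\to\infty$. Whatever the sign of $\beta$, we can fix $\Lambda$ so that $\beta J<0$.

The following strict inequalities now hold:
\be
\begin{gathered}
\beta J<0;\qquad \varphi>0\ \text{ and }\ \omega\lambda^2-\sigma_1\nu^2>0\ \text{ on }[\tfrac12,9];\\
\omega,\sigma_1>0\ \text{ on }[\tfrac12,3];\qquad \sigma_1<0\ \text{ on }[\tfrac{11}2,9];\qquad \omega<0\ \text{ on }[\tfrac{11}2,\tfrac{13}2].
\end{gathered}
\label{open}
\ee
The only one needing comment is $\omega\lambda^2-\sigma_1\nu^2>0$. For $R<5$ it follows from $\omega>\max(0,\sigma_1)$ and $|\nu|<\lambda$. For $R\geq5$ its left-hand side equals $\frac14(3\omega+2\varphi/R)$, which is positive by the choice of $q_0$.

The inequalities survive $C^1$-small changes of $\varphi$ and $\psi$. By Weierstrass approximation and a cut-off, we make such a change in $(\frac32,\frac{13}2)$ so that $\varphi$ and $\psi$ are polynomials on $[2,6]$, and we redefine $\sigma_1,\omega,J$ accordingly.

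Let $\zeta$ be a cut-off equal to $1$ for $R\leq1$ and to $0$ for $R\geq\frac32$. On $\Sigma$ prescribe this $\psi$ and
\be
w=\varepsilon\omega+\zeta\,(w_\varepsilon-3\varepsilon).
\ee
Let $\delta$ be that of the core for $R\leq1$, and zero for $R\geq2$. Solve (\ref{con}) outwards, starting from the core. On $[\frac12,9]$,
\be
\chi=\varepsilon\varphi+O(\varepsilon^3),\qquad \sigma=\varepsilon\sigma_1+O(\varepsilon^3),\qquad m=O(\varepsilon^2).
\ee
For $R\geq7$ the data are those of the exterior, with
\be
M=\tfrac14\varepsilon^2\beta J+O(\varepsilon^4).
\ee
Fix $\varepsilon$ so small that $M<0$ and that the signs in (\ref{open}) pass to $\chi$, $w$, $\sigma$ and $D$. The data, and $\Sigma$ itself, are analytic on $(2,6)$.

\subsection{Evolution}

We solve the reduced system near each point of $\Sigma$ with $\frac12<R<9$. On $(2,6)$ the Cauchy--Kovalevskaya theorem applies, because $D>0$. Elsewhere we use the local existence and uniqueness of smooth solutions of quasilinear symmetric hyperbolic systems \cite{kato}. The three transport equations are already of that form, so only (\ref{I1})--(\ref{I2}) need attention. The conormal of $\Sigma$ takes the values $\lambda$ on $u$ and $-\nu$ on $n$.

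On $(\frac12,3)$ both $w$ and $\sigma$ are positive. The equations $(w/\sigma)I_1=0$ and $wI_2=0$ are symmetric in $(w,\psi)$. Their conormal matrix has determinant $w^2D/\sigma>0$, and hence is definite.

On $(\frac{11}2,9)$ we have $\sigma<0$ and $w=-q^2$, with $q$ smooth and eventually zero. As in Makino's treatment of a gas bordering on vacuum \cite{makino}, we take $q$ as the unknown. Equations (\ref{I1})--(\ref{I2}) follow from
\be
\frac4{|\sigma|}\,n(q)+\frac{2q}{|\sigma|}\,u(\psi)=F_1,\qquad \frac{2q}{|\sigma|}\,u(q)+n(\psi)=F_2 ,
\ee
where $F_1,F_2$ are smooth functions of the undifferentiated fields, and $F_1$ is proportional to $q$. This system is symmetric. Its conormal matrix has determinant $4D/\sigma^2>0$, even where $q=0$.

The analytic zone overlaps the two others only where $w\neq0$. By uniqueness in the hyperbolic zones, the local solutions agree near $\Sigma$ on the overlaps. For the same reason they agree with the core for $R<1$ and with the exterior for $R>7$. The constraints propagate, so that all the field equations hold.

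The shell is compact, and the core and exterior are static. The solution therefore exists on a slab of uniform thickness around $\Sigma$. By (\ref{EM}) it has $E=M<0$. This proves Theorems 1 and 2 for the axial theory.

\section{The vector theory}

Let $\beta=0$ and $\alpha\neq0$. Here the solutions can be written down by quadratures.

\subsection{A family of solutions}

If $V_n=0$ and $V_u=K$, equations (\ref{e1})--(\ref{e4}) reduce to
\be
G_{uu}=-\tfrac12\alpha K^2,\qquad G_{nn}=\alpha\,u(K)+\tfrac12\alpha K^2,\qquad G_{un}=n(K)=0 .
\label{lr}
\ee
These are the spherical equations of the $\lambda$-$R$, or quadratic cuscuton, model \cite{afshordi}. The metrics that solve them were found by Loll and Pires \cite{lp}, and we verify them in our notation. The additional problem here is to find a real, smooth tetrad with $V_n=0$, a regular centre and the required asymptotics.

Let $K(\tau)$ and $C(\tau)$ be smooth functions that vanish for $\tau\leq-\frac13$. Define $\mu(\tau)$, also vanishing there, by
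\be
\mu'=-\tfrac13(\gamma CK'+KC').
\label{mu}
\ee
In coordinates $(\tau,R)$ put
\begin{gather}
U=\frac{KR}3+\frac C{R^2},\qquad W=\frac{\gamma K'R}3+\frac{C'}{R^2},\qquad
P^2=1-\frac{2\mu}R+\frac{\gamma K^2R^2}9+\frac{C^2}{R^4},\\
N=P\left(1+\int_{-1/\tau}^RW P^{-3}\,d\tilde R\right),\qquad u=N^{-1}\partial_\tau+U\partial_R,\qquad n=P\partial_R ,
\label{N}
\end{gather}
where the integral is taken at fixed $\tau$.

Equation (\ref{mu}) is equivalent to $P\,\partial_\tau P=UW$. With this relation the commutator $[u,n]$ gives $k=\partial_RU$ and $\ell=\partial_RP+W/(NP)$. Hence $V_u=K$, and (\ref{G}) yields $G_{un}=0$ and
\begin{align}
G_{uu}&=R^{-2}\partial_R\left[R(1-P^2+U^2)\right]=\tfrac13(1-\gamma)K^2=-\tfrac12\alpha K^2,\\
G_{nn}&=-\frac{2(\partial_\tau U-W)}{NR}-G_{uu}=\frac{\alpha K'}N+\tfrac12\alpha K^2 ,
\end{align}
which is (\ref{lr}). The remaining condition $V_n=0$ determines the twist:
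\be
\cos\chi=Z\equiv\frac1P\left[1-\frac{3\mu}{2R}+\frac{\gamma K^2R^2}6+\frac{RW}{2N}\right].
\label{Z}
\ee
We obtain a vacuum solution wherever $P,N>0$ and (\ref{Z}) has a smooth real solution $\chi$. For $\tau\leq-\frac13$ it is the trivial tetrad of Minkowski space.

We take $\Sigma$ to be $\tau=-1/R$ for $R\geq2$, continued smoothly to the centre as a spacelike surface in the flat region. On $\Sigma$ we have $N=P$. For $R\geq3$ it is spacelike if $P^2+PU<R^2$, which will hold because all amplitudes are small. Finally, if $K(0)=0$, integration of (\ref{mu}) by parts gives
\be
\mu(0)=\frac\alpha2\int_{-1/3}^0KC'\,d\tau .
\label{mass}
\ee
This mass can have either sign.

\subsection{Switching on the twist}

Start with $K=\mu=0$ and $C=C_0$, where $C_0$ is non-increasing and small in $C^1$. We take $C_0$ to be a negative multiple of $\exp[-1/(\tau+\frac13)]$ just after $\tau=-\frac13$, and a constant $C_*<0$ for $\tau\geq-\frac14$. Then
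\be
1-Z=\frac1P\left[\frac{C_0^2}{R^4(1+P)}-\frac{C_0'}{2RN}\right],
\ee
so that $0<Z<1$ on $\Sigma$ for $R>3$. Near $\tau=-\frac13$, $1-Z$ is $-C_0'$ times a smooth positive function, and $\sqrt{-C_0'}$ extends smoothly by zero. Therefore $\chi=2\arcsin\sqrt{(1-Z)/2}$ is smooth there.

Fix a nonzero smooth $\kappa(\tau)\geq0$ with compact support in the set where $C_0'<0$. Fix also a cut-off $\zeta(\tau)$, equal to $0$ for $\tau\leq-\frac14$ and to $1$ for $\tau\geq-\frac15$.

\subsection{An isolated vacuum}

Let $\gamma\neq0$. For small $M<0$ set
\be
K=A\kappa+\frac{6M^2}{5\gamma}\,\zeta\tau^5,\qquad
C=C_0+\zeta\left(M\tau+\tfrac72M^2\tau^2+cM^3\tau^3\right),
\ee
where the number $c$ will be fixed shortly. By (\ref{mass}), $\mu(0)=\frac12\alpha A\int\kappa C_0'\,d\tau+O(M^3)$. We choose $A=O(M)$ so that $\mu(0)=M$.

To study infinity put $\xi=1/R$, $\eta=-\tau R$ and $y=M\xi$, so that $\Sigma$ is $\eta=1$. After the substitution $\tilde R=-\tilde\eta/\tau$ in (\ref{N}), the functions $P$, $N$, $RW$ and $Z$ are seen to be analytic in $(\xi,\eta,M)$ near $(0,1,0)$. We have $\mu=M+O(\xi^5)$ and $K^2R^2=O(\xi^8)$, and
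\be
\begin{gathered}
P^2=1-2y+C_*^2\xi^4+O(\xi^5),\qquad RW=y+(2\eta^4-7\eta)y^2+3c\eta^2y^3,\\
N=1+(\eta-2)y+O(y^2)+O(\xi^4).
\end{gathered}
\ee
Up to terms $O(\xi^4)$, all three depend only on $y$ and $\eta$. Substitution in (\ref{Z}) gives
\be
Z=1+\left(\eta^4-4\eta+\tfrac32\right)y^2+\left(g(\eta)+\tfrac32c\eta^2\right)y^3+O(y^4)-\tfrac12C_*^2\xi^4+O(\xi^5),
\label{Zexp}
\ee
uniformly in small $M$. The analytic function $g$ does not depend on $c$, $M$ or $C_*$. We choose $c=-g'(1)/3$.

On $\Sigma$, equation (\ref{Zexp}) reads
\be
1-Z=\tfrac32M^2\xi^2\,[1+O(\xi)]+\tfrac12C_*^2\xi^4\,[1+O(\xi)] .
\ee
Hence $0<Z<1$ for $R\geq R_*$, with $R_*$ independent of $M$. Between the beginning of the support of $\kappa$ and $R_*$, the same inequalities hold for small $M$ by continuity from $M=0$. Before that support nothing has changed. The twist is therefore real and smooth in a neighbourhood of the whole of $\Sigma$.

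Now fix $M$. Near $(\xi,\eta)=(0,1)$ the twist is $\xi$ times a nonvanishing analytic function. The coefficients of $y^2$ and $y^3$ in (\ref{Zexp}) both have zero derivative at $\eta=1$. Thus $\partial_\eta Z=O(\xi^4)$ and $\partial_\eta\chi=O(\xi^3)$ on $\Sigma$. Since $\partial_\tau=-R\,\partial_\eta$, both $u(\chi)$ and $n(\chi)$ are $O(R^{-2})$ there.

By (\ref{tet}), the components $T^a{}_{bc}$ are linear combinations, with smooth bounded coefficients, of
\[
k,\quad \ell,\quad U/R,\quad (P-\cos\chi)/R,\quad \sin\chi/R,\quad u(\chi),\quad n(\chi).
\]
On $\Sigma$ each of these is analytic in $1/R$ and $O(R^{-2})$. The forms $\theta^0$ and $\theta^1$ pull back to $PR^{-2}dR$ and $P^{-1}(1-PU/R^2)\,dR$. So (\ref{fall}) holds, and the induced metric is $[1+2M/R+O(R^{-2})]dR^2+R^2d\Omega^2$, with ADM mass $M$. Since $V_n=0$, equation (\ref{EM}) gives $E=M<0$. This completes the proof of Theorem 1.

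\subsection{A Schwarzschild exterior}

For any $\gamma\neq1$, including $\gamma=0$, and for small $M<0$, take instead
\be
K=A\kappa,\qquad C=C_0+2M\zeta\tau ,
\ee
with $A=O(M)$ again fixed by $\mu(0)=M$. For $\tau\geq-\frac15$ we have $K=0$ and $P^2-U^2=1-2M/R$. By (\ref{lr}) and Birkhoff's theorem, the metric there is Schwarzschild's, with mass $M$.

In this region $N=P\,(1+2M\int_\xi^{-\tau}P^{-3}d\tilde\xi)$. It is analytic in $(\tau,\xi,M)$ near the origin, positive values of $\tau$ included. Equation (\ref{Z}) gives
\be
1-Z=\tfrac12|M|\xi\,[1+O(|M|+\xi)]+\tfrac12C_*^2\xi^4\,[1+O(\xi)] ,
\ee
uniformly for small $|\tau|$. So $0<Z<1$ for all large $R$ and small $|\tau|$, and the compact part of $\Sigma$ is handled by continuity as before. The solution exists on a slab of uniform thickness around $\Sigma$. This completes the proof of Theorem 2.

\section{Final remarks}

Among the members of new general relativity that have gravitons and admit massive sources, energy is bounded from below only in TEGR. The preference expressed in \cite{ap} is thus, within this family, a consequence of the vacuum equations. It needs no assumption on the coupling to matter and no experimental input, and it holds however small $\alpha$ and $\beta$ are.

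For the generic theory the result confirms what the linear analysis suggests. For the linearly stable theories the mechanism is nonlinear. In the axial theory with $\beta>0$, negative mass accumulates where a boosted tetrad has $G_{uu}+G_{nn}=\beta w\sigma<0$, which is exactly where the radial equations are elliptic. The curvature can be as weak as one likes, but the boost in our construction is not small. In the vector theory the mass changes by the amount (\ref{mass}) across a spacelike layer, on one side of which the tetrad is trivial. Theorem 2 also covers Type 8, so that each of the three linearly stable alternatives of \cite{bbdh} has regular vacua that repel distant test particles.

The results have some limits. The solutions are local in time, and nothing is claimed about their long-time behaviour or about the decay of Minkowski space. For the generic and axial theories, the fall-off (\ref{fall}) holds throughout a slab. For the vector theory we have two separate solutions. The first satisfies (\ref{fall}) on $\Sigma$, which is all that the positive energy theorem requires, but it lives on a neighbourhood that becomes thinner at infinity. The second lives on a slab and is exactly Schwarzschild outside, but its twist decays only as $R^{-1/2}$. We have not shown that both advantages can be had at once. Finally, the test does not distinguish TEGR from Einstein--Cartan theory, whose vacuum equations are also Einstein's.

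\end{document}
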